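\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\zK}{\mathbf{z}_{\mathrm{Kato}}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sstr}{\mathrm{Sel}_{\mathrm{str}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
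\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\begin{document}
\title[Kurihara numbers and Kato's main conjecture]{Remarks on Kurihara numbers and Kato's main conjecture at an additive prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Nakamura showed that, for an elliptic curve with additive reduction at $p>7$ satisfying mild hypotheses, one non-zero Kurihara number implies Kato's main conjecture and, in analytic rank zero, the $p$-part of the Birch and Swinnerton-Dyer formula. We derive both statements directly from the basic properties of Kato's classes, without the theory of Kolyvagin systems. The generating polynomial of the derivative classes solves $r$ linear equations in $r+1$ unknowns, and Cramer's rule gives the result.
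\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
This article gives a simpler proof of the numerical criterion of Kim and Nakamura \cite[Theorems 1.6 and 1.7]{KN}. Their proof, like that of \cite{KKS} at a good prime, shows that Kato's Kolyvagin system is primitive. It then appeals to three parts of the memoir of Mazur and Rubin \cite{MR}:
\begin{itemize}
\item[(a)] the passage from Euler systems to Kolyvagin systems (Appendix A, which builds on \cite[Chapter 4]{Rubin});
\item[(b)] the structure theory over principal artinian rings, which rests on the connectedness of the graph of core vertices (Chapter 4);
\item[(c)] specialization near each height one prime of the Iwasawa algebra ($\S$5.3).
\end{itemize}
The later generalizations \cite[Theorem 1.10]{Kim} and \cite{CS} use the same theory. The graph of core vertices also appears in the recent rigidity theorem of Sakamoto and Kurihara \cite[$\S$5.4]{SK}.

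We replace (a) by one cocycle computation (Proposition \ref{prop:relations}). We replace (b) by the choice of a single auxiliary integer, made modulo $p$ (Proposition \ref{prop:choice}), and a lemma of linear algebra (Lemma \ref{lem:cramer}). That lemma holds over every local ring, so (c) disappears. The two divisibilities come out together, and both theorems are read off from one equality of ideals.

Our starting point, as in all the proofs above, is the existence of Kato's classes with their reciprocity law (Theorem \ref{thm:kato}). Beyond it we quote only classical facts on Galois cohomology, elliptic curves and modular symbols. In particular we invoke no Euler system bound, no theorem on Kolyvagin or Stark systems, and no lemma of \cite{KN}.

\subsection{Hypotheses and Kurihara numbers}
Let $E/\Q$ be an elliptic curve of conductor $N$ with additive reduction at a prime $p>7$, and let $f=\sum a_jq^j$ be its newform. Write $N_{\mathrm{st}}$ and $N_{\mathrm{ns}}$ for the products of the split and of the non-split multiplicative primes. The hypotheses of \cite{KN} are in force throughout.

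\begin{assu}\label{assu} $ $
\begin{enumerate}
\item $p\nmid \mathrm{Tam}(E)\cdot\prod_{\ell\mid N_{\mathrm{st}}}(\ell-1)\cdot\prod_{\ell\mid N_{\mathrm{ns}}}(\ell+1)$.
\item $G_\Q$ surjects onto $\mathrm{Aut}(E[p])$.
\item $p$ does not divide the Manin constant.
\end{enumerate}
\end{assu}

Let $T$ be the $p$-adic Tate module. By (2) and \cite[IV, $\S$3.4]{Serre}, the representation $\rho:G_\Q\to\mathrm{Aut}(T)$ is surjective. For $x\in\Q$, let $[x]^+$ be the real part of $2\pi\int_0^\infty f(x+iy)\,dy$ divided by the real N\'eron period $\Omega_E^+$. By (2) and (3), it lies in $\Z_{(p)}$ \cite[$\S$3]{Stevens}.

A \textbf{Kolyvagin prime} is a prime $\ell\nmid N$ with $\ell\equiv1$ and $a_\ell\equiv2\pmod p$. Fix a primitive root modulo each of them, and let $\log_\ell$ be the resulting discrete logarithm. Let $\cN$ be the set of square-free products of Kolyvagin primes, including $1$. The \textbf{Kurihara number} at $n\in\cN$ is
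\[
\widetilde\delta_n=\sum_{a\in(\Z/n\Z)^\times}\Big[\frac an\Big]^+\prod_{\ell\mid n}\log_\ell(a)\in\F_p .
\]

\subsection{Kato's main conjecture}
Let $\Q_\infty=\bigcup_i\Q_i$ be the cyclotomic $\Z_p$-extension, with $[\Q_i:\Q]=p^i$. Put $\Gamma=\Gal(\Q_\infty/\Q)$, $\Lambda=\Z_p\llbracket\Gamma\rrbracket$ and
\[
\mathbb{H}^\bullet(T)=\varprojlim_i\rH^\bullet_{\text{\'et}}(\cO_{\Q_i}[1/p],j_*T),
\]
where $j$ is the inclusion of the generic point. Let $\zK\in\mathbb{H}^1(T)$ be Kato's zeta element for the lattice $T$ \cite[Theorem 12.5]{Kato}; it is well defined up to a unit. The main conjecture \cite[Conjecture 12.10]{Kato} says that $\mathbb{H}^1(T)/\Lambda\zK$ and $\mathbb{H}^2(T)$ have the same characteristic ideal. We write $\Sstr$ for the $p$-strict Selmer group and $(-)^\vee$ for the Pontryagin dual.

\subsection{Main Theorems}
\begin{thm}[The main conjecture]\label{thm:imc}
Let $E$ have additive reduction at $p>7$ and satisfy Assumption \ref{assu}. If $\widetilde\delta_n\neq0$ for some $n\in\cN$, then
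\[
\ch_\Lambda\big(\mathbb{H}^1(T)/\Lambda\zK\big)
=\ch_\Lambda\big(\Sstr(\Q_\infty,E[p^\infty])^\vee\big)
=\ch_\Lambda\big(\mathbb{H}^2(T)\big).
\]
\end{thm}

\begin{thm}[The BSD formula at $p$]\label{thm:bsd}
Under the hypotheses of Theorem \ref{thm:imc}, if $L(E,1)\neq0$, then
\[
\ord_p\big(\#\Sha(E/\Q)[p^\infty]\big)=\ord_p\big(L(E,1)/\Omega_E^+\big).
\]
\end{thm}

\begin{rem} $ $
\begin{enumerate}
\item In \cite{KN} the statement for $\mathbb{H}^2(T)$ assumes potentially good reduction. We do not need this. We also make no cyclicity assumption on $E(\F_\ell)[p]$ for $\ell\mid n$.
\item The derivative classes are Kolyvagin's. So is the idea of exchanging one auxiliary prime for another by global reciprocity; see \cite[Proposition 5.2]{McCallum}, and \cite[$\S$2.1]{CS} for Kato's classes. Determinants are used to construct Kolyvagin systems in Howard's Appendix B to \cite{MR} and in \cite{BSS}. Descriptions of Fitting ideals like Theorem \ref{thm:fitting} are obtained from Stark systems in \cite{BSS,Kataoka2}. The step that we have not found in the literature is Lemma \ref{lem:cramer}, with its use in place of (b) and (c).
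\item Maximal minors also appear in the Euler system argument of Xu \cite{Xu}, which follows work of Fan--Wan and OpenAI and gives one divisibility. The preprint \cite{OpenAI} announces the full BSD formula in Selmer corank at most one, which would contain Theorem \ref{thm:bsd}. We use neither.
\end{enumerate}
\end{rem}

\section{Computing the local terms}
The aim of this section is to show that the primes dividing $N$ contribute no error terms.

\subsection{The logarithm at $p$}
Let $\log_E$ be the logarithm attached to a N\'eron differential $\omega_E$, and let $E_1\subseteq E_0\subseteq E$ be the usual filtration on local points. The next lemma and the rescaling in its proof are due to Kosters and Pannekoek \cite{KP}.

\begin{lem}\label{lem:log}
Let $K/\Q_p$ be finite and unramified. Then $E(K)[p]=0$, and $\log_E$ maps $E_0(K)$ isomorphically onto $\cO_K$.
\end{lem}
\begin{proof}
Take a minimal equation $y^2=x^3+Ax+B$ with $A,B\in p\Z_p$. It remains minimal over $K$, and $[E(K):E_0(K)]\le4$. A point $(x,y)$ of order $p$ would therefore lie in $E_0(K)$, so that $x\notin p\cO_K$. Let $\varpi^6=p$. Then $(x/\varpi^2,y/\varpi^3)$ would be a non-integral point of order $p$ on the integral equation $y^2=x^3+A\varpi^{-4}x+B\varpi^{-6}$ over $K(\varpi)$. But torsion points on an integral equation are integral when the absolute ramification index, here $6$, is less than $p-1$ \cite[Theorem VII.3.4]{Silverman}. Hence $E(K)[p]=0$.

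It follows that $\log_E$ is injective on the pro-$p$ group $E_0(K)$. We have $\log_E E_1(K)=p\cO_K$ and $E_0(K)/E_1(K)\simeq\cO_K/p$. So the image lies in $\cO_K$, and it equals $\cO_K$ by comparing indices.
\end{proof}

\subsection{The global cohomology}
We write $\rH^i(\Z[1/M],-)$ for Galois cohomology with ramification restricted to $M\infty$. Recall from Poitou--Tate duality \cite[(8.6.7), (8.6.10)]{NSW} that the localization map on $\rH^2$ has kernel dual to the everywhere locally trivial part of $\rH^1$ of the Cartier dual. Its cokernel is dual to $\rH^0$ of the Cartier dual.

\begin{lem}\label{lem:bad}
Let $F$ be a finite layer of $\Q_\infty/\Q$ and $w\mid N$ a place of $F$. The cohomology of $E[p]$, $T$ and $E[p^\infty]$ over $F_w$ vanishes in degrees $0$ and $2$, and also in degree $1$ if $w\nmid p$. Moreover,
\[
\rH^i_{\text{\rm\'et}}(\cO_F[1/p],j_*T)=\rH^i(\cO_F[1/N],T),\qquad
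\rH^2(\cO_F[1/N],T)\simeq\Sstr(F,E[p^\infty])^\vee .
\]
\end{lem}
\begin{proof}
For $\ell\mid N$ with $\ell\ne p$, the pro-$\ell$ group $E_1(\Q_\ell)$ has index $c_\ell(\ell-a_\ell)$ in $E(\Q_\ell)$, where $c_\ell$ is the Tamagawa factor. This index is prime to $p$ by Assumption \ref{assu}.(1). With Lemma \ref{lem:log}, we get $E(\Q_\ell)[p]=0$ for every $\ell\mid N$. Since $F_w/\Q_\ell$ is a Galois $p$-extension, $E(F_w)[p]=0$. Local duality and the local Euler characteristic formula now give the first claim.

The first comparison has error terms $\rH^a(k_w,\rH^1(I_w,T))$, for $w\mid N$ prime to $p$, where $k_w$ is the residue field and $I_w$ the inertia group. These are subquotients of $\rH^{a+1}(F_w,T)=0$. The last isomorphism is Poitou--Tate duality, since the local $\rH^2$ vanish.
\end{proof}

For a quotient $R$ of $\Lambda$, let $T_R=T\otimes R$, where $G_\Q$ acts on $R$ by the inverse of the tautological character. By Shapiro's lemma and Lemma \ref{lem:bad},
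\begin{equation}\label{eq:iwasawa}
\mathbb{H}^i(T)=\rH^i(\Z[1/N],T_\Lambda),\qquad \mathbb{H}^2(T)\simeq\Sstr(\Q_\infty,E[p^\infty])^\vee .
\end{equation}
For $m\in\cN$, the complex $\mathbf{R}\Gamma(\Z[1/Nm],T_\Lambda)$ is perfect and commutes with base change \cite[Proposition 1.6.5]{FK}. The cohomology of $E[p]$ lies in degrees $1$ and $2$, and $\dim\rH^1-\dim\rH^2=1$ by the global Euler characteristic formula. A minimal model of the complex therefore has the shape
\begin{equation}\label{eq:complex}
\Lambda^{b+1}\longrightarrow\Lambda^{b}\qquad\text{(in degrees $1$ and $2$)},
\end{equation}
and its tensor product with $R$ computes $\rH^\bullet(\Z[1/Nm],T_R)$.

\section{Kato's Euler system and its derivatives}
In this section we construct the derivative classes, compute them locally, and show that $\widetilde\delta_n$ detects one of them.

\subsection{Kato's classes}
For $m\in\cN$, let $\Q(m)$ be the maximal $p$-extension of $\Q$ in $\Q(\mu_m)$. Its Galois group is $G_m=\prod_{\ell\mid m}G_\ell$, and the chosen primitive root gives a generator $g_\ell$ of $G_\ell$. Put $\Lambda_m=\Lambda[G_m]$ and $\nu_\ell=\sum_{g\in G_\ell}g$. As before, $G_\Q$ acts on $\Lambda_m$ and its quotients by the inverse of the tautological character.

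For $\ell\neq p$, let $\sigma_\ell\in\Gamma\times G_m$ be the arithmetic Frobenius, taken with trivial $G_\ell$-component if $\ell\mid m$. Put
\[
P_\ell=1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\ell^{-1}\sigma_\ell^{-2},\qquad
U=\prod_{\ell\mid N_{\mathrm{st}}N_{\mathrm{ns}}}(1-a_\ell\ell^{-1}\sigma_\ell^{-1}).
\]
By Assumption \ref{assu}.(1), $U$ is a unit of the local ring $\Lambda_m$.

\begin{thm}[Kato]\label{thm:kato}
There are classes $z_m\in\rH^1(\Z[1/Nm],T\otimes\Lambda_m)$, for $m\in\cN$, with the following properties.
\begin{enumerate}
\item For $\ell\mid m$, the map $\Lambda_m\to\Lambda_{m/\ell}$ sends $z_m$ to $P_\ell z_{m/\ell}$.
\item Let $x_m$ be the image of $z_m$ in $\rH^1(\Q,T\otimes\Z_p[G_m])=\rH^1(\Q(m),T)$. Then $\exp^*(\loc_p x_m)=\xi_m\omega_E$ with $\xi_m\in\Q(m)$, and for every character $\chi$ of $G_m$,
\[
\sum_{\sigma\in G_m}\chi(\sigma)\,\sigma(\xi_m)=L^{(Nm)}(E,\chi,1)/\Omega_E^+ .
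\]
Here the Euler factors at the primes dividing $Nm$ are omitted.
\item $\Lambda z_1=\Lambda U\zK$, and $\zK\neq0$.
\end{enumerate}
\end{thm}
See \cite[Proposition 8.12, Theorems 6.6, 9.7 and 12.5]{Kato}; the non-vanishing rests on a theorem of Rohrlich. For the integral normalization by the N\'eron period when $E[p]$ is irreducible, see \cite[Theorem 6.1]{Kataoka1} and, for any reduction type, \cite[Theorem 2.8]{BH}.

It is convenient to turn classes into functions. Choose $\iota\in G_\Q$ with $\rho(\iota)=-1$. Replacing $\iota$ by its pro-$2$ component, we may assume that it acts trivially on every $p$-extension of $\Q$. Then $\iota$ acts as $-1$ on $T\otimes B$ for every quotient $B$ of $\Lambda_m$. Hence each class in $\rH^1(\Q,T\otimes B)$ contains exactly one cocycle vanishing at $\iota$, and we identify the class with this cocycle. In this way (1) becomes an equality of functions on $G_\Q$.

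\subsection{Derivative classes}
We obtain Kolyvagin's classes as leading Taylor coefficients, in the spirit of \cite{Darmon}. Fix $k\ge1$ and put
\[
R=R_k=(\Z/p^k)[\Gal(\Q_{k-1}/\Q)].
\]
Thus $R_1=\F_p$ and $\Lambda=\varprojlim R_k$. Say that $m\in\cN$ has \textbf{level $k$} if $\ell\equiv1$ and $a_\ell\equiv2\pmod{p^k}$ for all $\ell\mid m$. For such $m$, the rule $g_\ell\mapsto1+\eps_\ell$ defines surjections
\[
\Lambda_m\longrightarrow A_m:=(\Lambda/p^k)[\eps_\ell:\ell\mid m]/(\eps_\ell^2)_{\ell\mid m}\longrightarrow B_m:=A_m\otimes_\Lambda R .
\]
Write $\eps_d=\prod_{\ell\mid d}\eps_\ell$. For $\ell\mid m$ we have, since $p$ is odd,
\begin{equation}\label{eq:square}
\nu_\ell=0\quad\text{and}\quad P_\ell=(1-\sigma_\ell^{-1})^2\qquad\text{in }A_m .
\end{equation}
As $\ell$ splits completely in $\Q_{k-1}$, the image of $\sigma_\ell-1$ in $B_m$ lies in the ideal generated by the $\eps_q$ for the primes $q\mid m/\ell$.

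\begin{lem}\label{lem:divisible}
Let $m$ have level $k$, and let $e$ be $1$ or a prime factor of $m$. Suppose given $y_d\in T\otimes B_d$, for $e\mid d\mid m$, such that $y_d|_{\eps_q=0}=P_qy_{d/q}$ for all primes $q\mid d/e$. Then each $y_d$ is divisible by $\eps_{d/e}$.
\end{lem}
\begin{proof}
By induction, $y_{d/q}$ is divisible by all but at most one of the variables of $B_{d/q}$. By \eqref{eq:square}, every monomial of $P_q$ has degree at least two. So $P_qy_{d/q}=0$, which says that every monomial of $y_d$ contains $\eps_q$.
\end{proof}

Apply this with $e=1$ to the values of the cocycles $z_d$. The image of $z_m$ in $T\otimes B_m$ then takes values in the submodule $\eps_m(T\otimes B_m)\simeq T_R$. So it equals $\eps_m\kappa_m$ for a unique
\[
\kappa_m\in\rH^1(\Z[1/Nm],T_R).
\]
The class $\kappa_1$ is the image of $z_1$. For $k=1$ we write $\kb_m\in\rH^1(\Z[1/Nm],E[p])$. This class is defined for all $m\in\cN$, and it is the reduction of $\kappa_m$ when $m$ has level $k$.

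\subsection{The local relations}
Let $\ell$ be a prime of level $k$. Our cocycles vanish on wild inertia at $\ell$, which is a pro-$\ell$ group acting trivially. The tame quotient of $G_{\Q_\ell}$ is generated by a Frobenius element $\varphi=\varphi_\ell$ and a generator $t=t_\ell$ of inertia, with $\varphi t=t^\ell\varphi$. We choose them with images $1$ and $g_\ell^{-1}$ in $G_\ell$. Since $T_R$ is unramified at $\ell$ and killed by $\ell-1$, there is an isomorphism
\[
(u_\ell,v_\ell):\rH^1(\Q_\ell,T_R)\xrightarrow{\ \sim\ }T_R/(\varphi-1)T_R\ \oplus\ T_R^{\varphi=1},\qquad c\mapsto(c(\varphi),c(t)).
\]
The kernel of $v_\ell$ consists of the unramified classes, and classes in the kernel of $u_\ell$ are called \textbf{transverse}. We also apply $u_\ell$ and $v_\ell$ to global classes. Note that $\varphi-1$ has trace zero and square zero on $T_R$.

\begin{prop}\label{prop:relations}
If $m$ has level $k$ and $\ell\mid m$, then
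\[
u_\ell(\kappa_m)=0\qquad\text{and}\qquad v_\ell(\kappa_m)=(1-\varphi_\ell)\,u_\ell(\kappa_{m/\ell}).
\]
\end{prop}
\begin{proof}
Let $\ell\mid d\mid m$. The element $t$ acts on $T\otimes\Lambda_d$ as multiplication by $g=g_\ell$. Since $z_{d/\ell}(t)=0$, the norm relation gives $z_d(t)=(g-1)y_d$ for some $y_d$. As $g^\ell=g$, we also have $z_d(t^\ell)=(g-1)y_d$. Evaluating $z_d$ on $\varphi t=t^\ell\varphi$ now gives
\[
(g-1)\big(z_d(\varphi)-(\varphi-1)y_d\big)=0 .
\]
The kernel of $g-1$ consists of the multiples of $\nu_\ell$. By \eqref{eq:square},
\begin{equation}\label{eq:coboundary}
z_d(t)=\eps_\ell y_d,\qquad z_d(\varphi)=(\varphi-1)y_d\qquad\text{in }T\otimes A_d .
\end{equation}

On $T\otimes A_d$ the element $\varphi$ acts as $\rho(\varphi)\sigma_\ell^{-1}$, so $\det(\varphi-1)=(1-\sigma_\ell^{-1})^2=P_\ell$. This is non-zero in the domain $\F_p\llbracket\Gamma\rrbracket$, and $A_d$ has a finite filtration by ideals whose graded pieces are copies of that domain. Hence $\varphi-1$ is injective. Set one variable equal to zero in the second equation of \eqref{eq:coboundary}, apply the norm relation, and cancel $\varphi-1$. This gives
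\begin{equation}\label{eq:cancel}
y_d|_{\eps_q=0}=P_q\,y_{d/q}\quad(q\mid d/\ell),\qquad
y_m|_{\eps_\ell=0}=\adj(\varphi-1)\,z_{m/\ell}(\varphi),
\end{equation}
where $\adj$ is the adjugate.

Now pass to $B_m$. By Lemma \ref{lem:divisible} with $e=\ell$, we have $y_m=\eps_{m/\ell}(y'+\eps_\ell y'')$ with $y',y''\in T_R$. On multiples of $\eps_{m/\ell}$ the element $\sigma_\ell$ acts trivially. So \eqref{eq:coboundary} and \eqref{eq:cancel} give
\[
\kappa_m(\varphi)=(\varphi-1)y'',\qquad \kappa_m(t)=y'=\adj(\varphi-1)\,\kappa_{m/\ell}(\varphi)
\]
in $T_R$. Finally $\adj(\varphi-1)=1-\varphi$ on $T_R$, because the trace of $\varphi-1$ is zero.
\end{proof}

\subsection{Derivative classes and Kurihara numbers}
As in \cite{Kurihara,Otsuki}, we recover modular symbols by pairing Kato's class with a local point. Let $K/\Q_p$ be finite, $x\in\rH^1(K,T)$ and $X\in E(K)$. With a suitable sign convention, the Tate pairing satisfies \cite[$\S$3]{BK}
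\begin{equation}\label{eq:pairing}
\langle x,X\rangle=\mathrm{Tr}_{K/\Q_p}(\xi\cdot\log_EX)\in\Z_p,\qquad\text{where }\exp^*(x)=\xi\omega_E .
\end{equation}

\begin{prop}\label{prop:delta}
If $\widetilde\delta_n\neq0$, then $\kb_n\neq0$.
\end{prop}
\begin{proof}
Take $k=1$, so that $B_n=\Z_p[G_n]/\mathfrak a$ with $\mathfrak a=(p,(g_\ell-1)^2:\ell\mid n)$. For $d\mid n$, let
\[
\theta_d=\sum_{a\in(\Z/d\Z)^\times}\Big[\frac ad\Big]^+\prod_{\ell\mid d}g_\ell^{\log_\ell(a)}\in\Z_p[G_d]\subseteq\Z_p[G_n].
\]
The coefficient of $\eps_n$ in the image of $\theta_n$ in $B_n$ is $\widetilde\delta_n$. Hence $\theta_n\notin\mathfrak a$.

By Lemma \ref{lem:log}, there is a point $X\in E(\Q(n)\otimes\Q_p)$ whose logarithm is $\mathrm{Tr}_{\Q(\mu_n)/\Q(n)}(e^{2\pi i/n})$. Summing the Tate pairings above $p$, we obtain a $\Z_p[G_n]$-linear map
\[
\Phi:\rH^1(\Q(n),T)\to\Z_p[G_n],\qquad \Phi(x)=\sum_{\sigma\in G_n}\langle x,\sigma X\rangle\,\sigma .
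\]
We claim that $\Phi(x_n)\equiv U\theta_n\pmod{\mathfrak a}$. Let $\chi$ be a character of $G_n$, with conductor $d$ and Gauss sum $\tau(\chi)$. Birch's formula and the Hecke relations \cite[$\S$1]{MT} say that
\[
\chi(\theta_d)=\tau(\chi)\frac{L(E,\overline\chi,1)}{\Omega_E^+},\qquad
\chi(\theta_{de})=\chi(\theta_d)\prod_{\ell\mid e}\chi(\alpha_\ell)\quad(e\mid n/d),
\]
where $\alpha_\ell=a_\ell-\sigma_\ell-\sigma_\ell^{-1}$. Put $\beta_\ell=-\sigma_\ell P_\ell$. By \eqref{eq:pairing} and Theorem \ref{thm:kato}.(2),
\[
\chi(\Phi(x_n))=\frac{L^{(Nn)}(E,\overline\chi,1)}{\Omega_E^+}\cdot\tau(\chi)\prod_{\ell\mid n/d}(-\chi(\ell))=\chi(U\theta_d)\prod_{\ell\mid n/d}\chi(\beta_\ell).
\]
Expanding $\beta_\ell=\alpha_\ell+(\beta_\ell-\alpha_\ell)$, we find that
\[
\Phi(x_n)=U\sum_{e\mid n}\theta_{n/e}\prod_{\ell\mid e}\frac{\beta_\ell-\alpha_\ell}{\#G_\ell}\,\nu_\ell ,
\]
since both sides agree at every $\chi$. The fractions are integral, because $\beta_\ell-\alpha_\ell=(\ell^{-1}-1)(a_\ell-\sigma_\ell^{-1})$. As $\nu_\ell\in\mathfrak a$, the claim follows. Thus $\Phi(x_n)\notin\mathfrak a$.

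Let $D=\prod_{\ell\mid n}(g_\ell-1)^{\#G_\ell-2}$, so that $\mathfrak a=\{a:Da\in p\Z_p[G_n]\}$. If $\kb_n=0$, then the cocycle $x_n$ vanishes modulo $\mathfrak a$, and $Dx_n$ is $p$ times a cocycle. Then $p$ divides $D\Phi(x_n)$, that is, $\Phi(x_n)\in\mathfrak a$. This is a contradiction.
\end{proof}

\section{The main conjecture}
From now on we assume that $\widetilde\delta_n\neq0$ for some $n\in\cN$. We keep $k$ and $R=R_k$ as above.

\subsection{The choice of an auxiliary integer}
In this subsection all cohomology has coefficients in $E[p]$, which is self-dual. Call a prime $q\nmid N$ \textbf{admissible} if its Frobenius acts on $T/p^k$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis. Such a prime has level $k$. We begin with the usual application of the Chebotarev theorem (cf.\ \cite[$\S$3.6]{MR}).

\begin{lem}\label{lem:cheb}
If $c_1,\dots,c_s\in\rH^1(\Q,E[p])$ are linearly independent, then there are infinitely many admissible $q$ with $u_q(c_i)\neq0$ for all $i$.
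\end{lem}
\begin{proof}
Let $L=\Q(E[p^k])$. Restriction to $G_L$ is injective, because $\Gal(L/\Q)$ contains the central element $-1$. The image of $(c_i):G_L\to E[p]^s$ is a $G_\Q$-submodule. Since $E[p]$ is absolutely irreducible, a proper submodule would give a linear relation among the $c_i$. So this map is onto.

Take $h\in G_\Q$ with $\rho(h)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $h'\in G_L$ we have $c_i(h'h)=c_i(h')+c_i(h)$. Choose $h'$ so that none of these values lies in $(h-1)E[p]$. Now take $q$ with Frobenius conjugate to $h'h$ in the finite extension of $L$ cut out by the $c_i$.
\end{proof}

At a Kolyvagin prime $\ell$, the transverse classes are the homomorphisms $\lambda\cdot x$, where $x\in E[p]^{\varphi=1}$ and $\lambda:G_{\Q_\ell}\to\F_p$ is given by $\lambda(\varphi)=0$, $\lambda(t)=1$. They pair trivially with one another, since $\lambda\cup\lambda=0$. The transverse and unramified subspaces are thus isotropic and complementary. Hence each is its own annihilator, and they pair perfectly with each other.

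If $q$ is admissible, these subspaces are lines and $1-\varphi_q$ is injective on $E[p]/(\varphi_q-1)$. So, for $q\nmid m$ and $c$ unramified at $q$, Proposition \ref{prop:relations} gives
\begin{equation}\label{eq:nonzero}
u_q(\kb_m)\neq0\ \text{ and }\ u_q(c)\neq0\quad\Longrightarrow\quad\langle\kb_{mq},c\rangle_q\neq0 .
\end{equation}

We use two consequences of global duality. First, the local pairings of two global classes sum to zero. Second, for local conditions $(\mathcal L_w)$, the dimension of the Selmer group minus that of the dual Selmer group is $\sum_w(\dim\mathcal L_w-\dim\rH^0(\Q_w,E[p]))$ \cite[(8.7.9)]{NSW}. Put
\[
S(m)=\{c\in\rH^1(\Z[1/Nm],E[p]):u_\ell(c)=0\text{ for all }\ell\mid m\}.
\]
By Lemma \ref{lem:bad}, its dual Selmer group is $S^*(m)=\{c\in S(m):\loc_pc=0\}$. The place $p$ contributes $2$ to the sum, the real place $-1$, and the others $0$. Hence
\begin{equation}\label{eq:GW}
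\dim S(m)-\dim S^*(m)=1 .
\end{equation}

\begin{lem}\label{lem:dual}
If $\kb_m\neq0$, then $S^*(m)=0$.
\end{lem}
\begin{proof}
Suppose $0\neq c\in S^*(m)$. The classes $c$ and $\kb_m$ are independent or proportional. In either case Lemma \ref{lem:cheb} gives an admissible $q\nmid m$ with $u_q$ non-zero on both. By \eqref{eq:nonzero}, $\kb_{mq}$ and $c$ pair non-trivially at $q$. They pair trivially at all other places, since both are transverse at the primes dividing $m$ and $c$ vanishes at those dividing $N$. This contradicts reciprocity.
\end{proof}

\begin{prop}\label{prop:choice}
There is a square-free product $m>1$ of admissible primes such that $v_\ell(\kb_m)\neq0$ for every $\ell\mid m$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:delta}, some $\kb_d$ is non-zero. Choose such a $d$ with the fewest prime factors and, subject to this, with the fewest non-admissible ones. For $\ell\mid d$ we have $\kb_{d/\ell}=0$, so $\loc_\ell\kb_d=0$ by Proposition \ref{prop:relations}.

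Fix $\ell\mid d$, and replace the transverse condition at $\ell$ in $S(d)$ by the zero condition. The difference \eqref{eq:GW} becomes $1-\dim E[p]^{\varphi_\ell=1}\le0$. The new Selmer group still contains $\kb_d$, so its dual is non-zero. In other words, there is a non-zero $c_\ell\in\rH^1(\Z[1/Nd],E[p])$ which vanishes at $p$ and is transverse at the primes dividing $d/\ell$. By Lemma \ref{lem:dual}, $u_\ell(c_\ell)\neq0$.

Applying the maps $u_\ell$ shows that $\kb_d$ and the $c_\ell$ are linearly independent. Choose an admissible $q\nmid d$ with $u_q$ non-zero on all of them, and put $m=dq$. Then $v_q(\kb_m)\neq0$. For $\ell\mid d$, reciprocity and \eqref{eq:nonzero} give
\[
\langle\kb_m,c_\ell\rangle_\ell=-\langle\kb_m,c_\ell\rangle_q\neq0 .
\]
As $u_\ell(\kb_m)=0$, this forces $v_\ell(\kb_m)\neq0$. By Proposition \ref{prop:relations} we then have $\kb_{dq/\ell}\neq0$. So $\ell$ is admissible, by the choice of $d$.
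\end{proof}

\subsection{Cramer's rule}
For an element $x$ of a finite free module, let $\cont(x)$ be the ideal generated by its coordinates. We write $\Fitt$ for the initial Fitting ideal.

\begin{lem}\label{lem:cramer}
Let $R$ be any local ring, $m$ a product of $r\geq1$ distinct primes, and $H$ a free $R$-module of rank $r+1$. Suppose given linear forms $u_\ell,v_\ell:H\to R$ for the primes $\ell\mid m$, and elements $\kappa_d\in H$ for $d\mid m$, such that:
\begin{enumerate}
\item $v_\ell(\kappa_d)=0$, $u_\ell(\kappa_{d\ell})=0$ and $v_\ell(\kappa_{d\ell})=u_\ell(\kappa_d)$ whenever $d\ell\mid m$;
\item $u=(u_\ell):H\to R^r$ is surjective;
\item $v_\ell(\kappa_m)$ is a unit for every $\ell\mid m$.
\end{enumerate}
Then $\cont(\kappa_1)=\Fitt_R(\coker v)$, where $v=(v_\ell):H\to R^r$.
\end{lem}
\begin{proof}
Work over the local ring $\mathcal R=R\llbracket Y_\ell:\ell\mid m\rrbracket$, and put
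\[
F=\sum_{d\mid m}\kappa_d\prod_{\ell\mid m/d}Y_\ell\ \in H\otimes\mathcal R .
\]
For a given $\ell$, write $F=F_0+Y_\ell F_1$ with $F_0,F_1$ free of $Y_\ell$. By (1), we have $v_\ell(F_1)=0$, $u_\ell(F_0)=0$ and $v_\ell(F_0)=u_\ell(F_1)$. Hence $v_\ell(F)$ does not involve $Y_\ell$, and
\begin{equation}\label{eq:system}
(u_\ell-Y_\ell v_\ell)(F)=0\qquad\text{for all }\ell\mid m .
\end{equation}

Fix a basis of $H$, and let $\Delta$ be the vector of signed maximal minors of the system \eqref{eq:system}. That is, for every linear form $w$,
\[
w(\Delta)=\det\big(w,\ (u_\ell-Y_\ell v_\ell)_{\ell\mid m}\big).
\]
By (2), the $r$ forms $u_\ell-Y_\ell v_\ell$ are part of a basis of the dual of $H\otimes\mathcal R$. So $\Delta$ generates their common kernel, and $F=\gamma\Delta$ for some $\gamma\in\mathcal R$.

Taking $w=v_\ell$ and performing one row operation, we see that $v_\ell(\Delta)$ does not involve $Y_\ell$ either. By (3), $v_\ell(F)=\gamma\,v_\ell(\Delta)$ is a unit. Therefore $\gamma=v_\ell(F)/v_\ell(\Delta)$ is a unit which does not involve $Y_\ell$. This holds for every $\ell$, so $\gamma\in R^\times$.

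Compare the coefficients of $\prod_{\ell\mid m}Y_\ell$ in $F=\gamma\Delta$. They show that $\kappa_1$ is $\pm\gamma$ times the vector of signed maximal minors of $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imc}}
Fix a model \eqref{eq:complex} for $m=1$. It presents $\mathbb{H}^2(T)$ as a cokernel, and it realizes $z_1$ as a vector in $\mathbb{H}^1(T)\subseteq\Lambda^{b+1}$.

\begin{thm}\label{thm:fitting}
We have $\cont(z_1)=\Fitt_\Lambda(\mathbb{H}^2(T))$.
\end{thm}
\begin{proof}
Ideals of $\Lambda$ are closed, so it suffices to compare the images in $R=R_k$ for each $k$. Take $m$ as in Proposition \ref{prop:choice}, with $r$ prime factors, and put $H=\rH^1(\Z[1/Nm],T_R)$. By Lemma \ref{lem:dual}, $S^*(m)=0$.

We first show that $H$ is free. By local duality and admissibility, $\rH^2(\Q_\ell,T_R)\simeq T_R/(\varphi_\ell-1)\simeq R$ for $\ell\mid m$. Consider
\begin{equation}\label{eq:H2}
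\rH^2(\Z[1/Nm],T_R)\longrightarrow\bigoplus_{\ell\mid m}\rH^2(\Q_\ell,T_R)\simeq R^r .
\end{equation}
Since $\rH^2$ is right exact, the reduction of \eqref{eq:H2} modulo the maximal ideal is the corresponding map for $E[p]$. That map is bijective by Poitou--Tate duality, because $S^*(m)=0$, $E(\Q)[p]=0$, and the local $\rH^2$ vanish at the primes dividing $N$. As the target is free, Nakayama's lemma shows that \eqref{eq:H2} is an isomorphism. So the complex \eqref{eq:complex} for $m$ has free cokernel over $R$, and it splits. Thus $H$ is free of rank $r+1$, and $H\otimes_R\F_p=\rH^1(\Z[1/Nm],E[p])$.

For $\ell\mid m$, the map $1-\varphi_\ell:T_R/(\varphi_\ell-1)\to T_R^{\varphi_\ell=1}$ is an isomorphism of free modules of rank one. Identify both with $R$ compatibly. Then Lemma \ref{lem:cramer} applies to the classes $\kappa_d\in H$. Condition (1) is Proposition \ref{prop:relations}, together with the fact that $\kappa_d$ is unramified outside $Nd$. Condition (2) holds because the reduction of $u$ has kernel $S(m)$, which is a line by \eqref{eq:GW}. Condition (3) holds by the choice of $m$. Hence
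\begin{equation}\label{eq:finite}
\cont(\kappa_1)=\Fitt_R(\coker v).
\end{equation}

It remains to identify the two sides. In the localization sequence
\[
0\to\rH^1(\Z[1/N],T_R)\to H\xrightarrow{\,v\,}R^r\to\rH^2(\Z[1/N],T_R)\to\rH^2(\Z[1/Nm],T_R),
\]
the last map is zero. Indeed, \eqref{eq:H2} is injective, and localization at $\ell\mid m$ of a class on $\Z[1/N]$ factors through $\rH^2(\F_\ell,T_R)=0$. So $\coker v=\mathbb{H}^2(T)\otimes_\Lambda R$, and the right side of \eqref{eq:finite} is the image of $\Fitt_\Lambda(\mathbb{H}^2(T))$.

The group ring $R$ is self-injective. Hence, in any finite free module containing $R\kappa_1$, we have $\cont(\kappa_1)=\{w(\kappa_1):w\in\Hom_R(R\kappa_1,R)\}$. We may therefore compute this ideal in $R^{b+1}\supseteq\rH^1(\Z[1/N],T_R)$ instead of $H$. There $\kappa_1$ is the reduction of the vector $z_1$, so the left side of \eqref{eq:finite} is the image of $\cont(z_1)$.
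\end{proof}

By Theorem \ref{thm:kato}.(3), $\Lambda z_1=\Lambda\zK\neq0$. Theorem \ref{thm:fitting} then shows that $\mathbb{H}^2(T)$ is torsion, so $\mathbb{H}^1(T)=\ker(\Lambda^{b+1}\to\Lambda^b)$ has rank one. Let $h$ be a greatest common divisor of the coordinates of $z_1$ in the factorial ring $\Lambda$. The vector $z_1/h$ lies in this kernel and has coprime coordinates, so it generates the kernel. Thus $\mathbb{H}^1(T)/\Lambda\zK\simeq\Lambda/(h)$.

On the other hand, the characteristic ideal of a torsion module is generated by a greatest common divisor of its Fitting ideal, as one sees at each height one prime. So $\ch_\Lambda\mathbb{H}^2(T)=(h)$ by Theorem \ref{thm:fitting}. Together with \eqref{eq:iwasawa}, this proves Theorem \ref{thm:imc}. \qed

\section{The Birch and Swinnerton-Dyer formula at $p$ in rank zero}
We deduce Theorem \ref{thm:bsd} by specializing Theorem \ref{thm:fitting} along $\Lambda\to\Z_p$. Put $H_0=\rH^1(\Z[1/N],T)=\ker(\Z_p^{b+1}\to\Z_p^b)$. By Lemma \ref{lem:bad}, we obtain
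\[
\cont(x_1)=\Fitt_{\Z_p}\big(\Sstr(\Q,E[p^\infty])^\vee\big).
\]
By Lemma \ref{lem:log}, the $p$-adic completion of $E(\Q_p)$ is freely generated over $\Z_p$ by a point $X$ with $\log_EX=1$. By \eqref{eq:pairing} and Theorem \ref{thm:kato}.(2), $\langle x_1,X\rangle=L^{(N)}(E,1)/\Omega_E^+$. This is a $p$-adic unit times $L(E,1)/\Omega_E^+$, so it is non-zero. Hence $x_1\neq0$, the strict Selmer group is finite, and $H_0$ is a saturated line in $\Z_p^{b+1}$. The displayed equality therefore says that
\[
\#\Sstr(\Q,E[p^\infty])=[H_0:\Z_px_1].
\]
There are no local terms at the bad primes other than $p$, so global duality \cite[Theorem 1.7.3]{Rubin} gives an exact sequence
\[
H_0\xrightarrow{\ \langle-,X\rangle\ }\Z_p\longrightarrow\Sel(\Q,E[p^\infty])^\vee\longrightarrow\Sstr(\Q,E[p^\infty])^\vee\longrightarrow0 .
\]
Consequently
\[
\#\Sel(\Q,E[p^\infty])=[\Z_p:\langle H_0,X\rangle]\cdot[H_0:\Z_px_1]=[\Z_p:\Z_p\langle x_1,X\rangle].
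\]
The Selmer group is finite, so it equals $\Sha(E/\Q)[p^\infty]$. This proves Theorem \ref{thm:bsd}. \qed

\begin{thebibliography}{McC}

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BH]{BH} D. Bullach and M. H. L. Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem[BSS]{BSS} D. Burns, R. Sakamoto and T. Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

\bibitem[CS]{CS} F. Castella and T. Sano, \emph{On refined nonvanishing conjectures by Kurihara and Kolyvagin}, arXiv:2601.14504.

\bibitem[Dar]{Darmon} H. Darmon, \emph{A refined conjecture of Mazur--Tate type for Heegner points}, Invent. Math. \textbf{110} (1992).

\bibitem[FK]{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc., 2006.

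\bibitem[Kk1]{Kataoka1} T. Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021); arXiv:2008.02422.

\bibitem[Kk2]{Kataoka2} T. Kataoka, \emph{Stark systems and equivariant main conjectures}, Osaka J. Math. \textbf{59} (2022), 417--452.

\bibitem[Kat]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim]{Kim} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem[KKS]{KKS} C.-H. Kim, M. Kim and H.-S. Sun, \emph{On the indivisibility of derived Kato's Euler systems and the main conjecture for modular forms}, arXiv:1709.05780.

\bibitem[KN]{KN} C.-H. Kim and K. Nakamura, \emph{Remarks on Kato's Euler systems for elliptic curves with additive reduction}, arXiv:1808.07726.

\bibitem[KP]{KP} M. Kosters and R. Pannekoek, \emph{On the structure of elliptic curves over finite extensions of $\Q_p$ with additive reduction}, preprint, 2017.

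\bibitem[Kur]{Kurihara} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MT]{MT} B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

\bibitem[McC]{McCallum} W. McCallum, \emph{Kolyvagin's work on Shafarevich--Tate groups}, $L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ope]{OpenAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[Ots]{Otsuki} R. Otsuki, \emph{Construction of a homomorphism concerning Euler systems for an elliptic curve}, Tokyo J. Math. \textbf{32} (2009).

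\bibitem[Rub]{Rubin} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton Univ. Press, 2000.

\bibitem[SK]{SK} R. Sakamoto and M. Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Sil]{Silverman} J. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[Ste]{Stevens} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. \textbf{98} (1989).

\bibitem[Xu]{Xu} R. Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}
\end{document}
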